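\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Kos}{\mathrm{Kos}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\cInd}{\text{\rm c-Ind}}

\title{\bf Extensions of Hecke eigenspaces: An obstruction to $p$-adic Langlands blocks beyond $\GL_2(\Q_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\GL_2(\Q_p)$, the traces of Galois elements act through the centre of each block of $p$-adic representations, and this makes Ext groups computable on the Galois side. We prove that this cannot happen for any other group $\GL_n(K)$ with $n\geq 2$, for the correspondence obtained by patching the completed cohomology of definite unitary groups ($p\nmid 2n$). Let $\Pi$ be a nonzero Hecke eigenspace, $p$-adic or mod $p$, whose local Galois representation $\rho$ is absolutely irreducible. Then the Ext groups from $\Pi$ to its infinitesimal deformations are not supported at $\rho$. Their support extends away from $\rho$ in at least $[K:\Q_p]\frac{n(n-1)}{2}-(n-1)$ dimensions, the number of Hodge parameters of a generic crystalline representation. We assume nothing about genericity, flatness or Gelfand-Kirillov dimension. A purely local variant applies to any hypothetical correspondence with Cohen-Macaulay fibres of the expected size.
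\end{abstract}

\section{Introduction}

Let $K|\Q_p$ have degree $d$, let $\Gamma_K$ be its absolute Galois group, and let $G=\GL_n(K)$ with $n\geq 2$. The $p$-adic Langlands program seeks to attach an admissible unitary Banach representation of $G$ to each $n$-dimensional $p$-adic representation $\rho$ of $\Gamma_K$. Outside $\GL_2(\Q_p)$, the principal candidates are global. Sorensen [Sor] takes a Hecke eigenspace in the completed cohomology of a definite unitary group, identifies its regular algebraic vectors in terms of the Breuil-Schneider representation [BrSc], and proposes the resulting completion $B(\rho_x)$. Caraiani, Emerton, Gee, Geraghty, Pa\v{s}k\=unas and Shin [CEG1] use patching to spread such eigenspaces into a family over the local deformation space. We ask how much of the structure known for $\GL_2(\Q_p)$ these candidates can have.

\medskip

\noindent {\it The case of $\GL_2(\Q_p)$}. Take $p\geq 5$ and fix a central character. Pa\v{s}k\=unas [Pas] decomposes the locally admissible representations into blocks. The centre of each block is a pseudo-deformation ring, and Ext groups in a block agree with those in the category of all smooth representations. So for $\gamma\in\Gamma_K$ the function ``trace of $\gamma$'' acts on $\Ext^j(\Pi,\Pi')$ in the same way through $\Pi$ and through $\Pi'$. In particular, $\Ext^j(\Pi(\rho),\Pi')$ is killed by the ideal of $\rho$, whatever the object $\Pi'$ of the block. See [BD] for computations based on this, and [DEG] for the categorical correspondence. The theory of [Pas] also underlies the proof in [CEG2] that patching recovers the local correspondence.

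\medskip

\noindent {\it The main result}. Assume $p\nmid 2n$, and let $M$ be the patched module of [CEG1], over the ring $R$. Let $x$ be either the closed point of $\mathrm{Spec}\,R$ or a closed point of $\mathrm{Spec}\,R[1/p]$, with prime ideal $\p$. It gives a representation $\rho_x$ of $\Gamma_K$, an eigenspace $\Pi_x$ dual to $M/\p M$, and thickenings $\Pi_x^{(m)}$ dual to $M/\p^mM$. These are admissible representations of $G$, smooth mod $p$ or unitary Banach according to the type of $x$. Put
$$
T_\gamma=\tr\rho^{\rm univ}(\gamma)-\tr\rho_x(\gamma)\in\p,\qquad e=d\,\frac{n(n-1)}{2}-(n-1).
$$
Each $T_\gamma$ kills $\Pi_x$. The integer $e$ vanishes for $\GL_2(\Q_p)$ and is positive in every other case.

\medskip

\noindent {\bf Theorem A}. {\it Suppose $G\neq\GL_2(\Q_p)$ and $\rho_x$ is absolutely irreducible. Let $\Theta$ be a representation of $G$ (smooth mod $p$, respectively unitary Banach) with a nonzero map $\Theta\to\Pi_x$. Then there are $\gamma\in\Gamma_K$ and $j\geq 0$ such that, for every $k\geq 1$,
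$$
T_\gamma^k\cdot\Ext^j_G(\Theta,\Pi_x^{(m)})\neq 0\quad\text{for all large $m$.}
$$}

\noindent One may take $\Theta=\Pi_x$, or any nonzero closed subrepresentation, such as the closure of the locally algebraic vectors at a classical point. It follows that no category of representations which contains the $\Pi_x^{(m)}$, and computes their Ext groups correctly, has the Galois traces in its centre (Corollary 1). It also follows that these Ext groups are not the ones predicted by Galois deformation theory (Corollary 2).

\medskip

\noindent {\it The size of the support}. Theorem A comes from an inequality. Let $I\subset R_\p$ be generated by the $T_\gamma$, and let $J\subset R_\p$ be the annihilator of
$$
\bigoplus_j\ \varinjlim_m\ \Ext^j_G(\Theta,\Pi_x^{(m)}).
$$
Write $s$ for the number of variables in the power series ring $S$ of Section 2.3.

\medskip

\noindent {\bf Theorem B}. {\it For every $x$, and every $\Theta$ with a nonzero map to $\Pi_x$, we have $\dim R_\p/J\geq s-n$. If $\rho_x$ is absolutely irreducible, then
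$$
\dim R_\p/J\ \geq\ \dim R_\p/I+e.
$$}

\noindent The number $e$ is the dimension of the space of Hodge filtrations on a generic $\phi$-module, modulo its automorphisms. It counts the parameters which the Breuil-Schneider representation forgets. Thus passing to an admissible completion never shrinks the support of the Ext groups below that size.

\medskip

\noindent {\it A local version}. The obstruction is not an artifact of patching. Let $L|\Q_p$ be finite, with integers $\cO$, and put $G_0=\GL_n(\cO_K)$. We call an admissible Banach representation {\it Cohen-Macaulay of dimension $\delta$} if its dual $D$ is nonzero and $\Ext^i_\Lambda(D,\Lambda)=0$ for $i\neq dn^2-\delta$, where $\Lambda=\cO[[G_0]][1/p]$. Families are defined in Section 2.2.

\medskip

\noindent {\bf Theorem C}. {\it Let $p$ be any prime. Let $M$ be any family over $\cO[[t_1,\ldots,t_N]]$ such that $t_1,\ldots,t_N$ is a regular sequence on $M[1/p]$. Suppose the fibre $\Pi$ at the origin is Cohen-Macaulay of dimension $\delta$. Then:
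\begin{itemize}
\item[(1)] $\Ext^j_G(\Pi,\Pi)=0$ for $j>dn^2+n-\delta$.
\item[(2)] If a fixed power of $(t_1,\ldots,t_N)$ kills $\Ext^j_G(\Pi,\Pi^{(m)})$ for all $j$ and $m$, then $N\leq dn^2+n-\delta$.
\end{itemize}}

\noindent An unobstructed absolutely irreducible $\rho$ has $N=1+dn^2$ deformation parameters. The expected value of $\delta$ is $dn(n-1)/2$; see [GN], and [Sorg] for the upper bound when $n=2$. With these values the inequality in (2) fails by exactly $e$.

\medskip

\noindent {\it What is not proved}. The two central problems raised in [Sor] are the Breuil-Schneider conjecture and the dependence of $B(\rho_x)$ on the local Galois representation alone (see [BHH] for the latter). We settle neither. Our results are compatible with the existence of a correspondence $\rho\mapsto\Pi(\rho)$, and we claim no conflict with the conjectures of [EGH]. We do not determine the degree $j$ in Theorem A, so we say nothing specific about $\Ext^1$. The statement is also infinitesimal: we do not exhibit a second point $x'$ with $\Ext^j_G(\Pi_x,\Pi_{x'})\neq 0$.

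\medskip

\noindent {\it Earlier work}. For $\GL_2(K)$ with $K\neq\Q_p$, known departures from the case of $\Q_p$ include the abundance of supersingular representations [BP] and their failure to be finitely presented [Sch], [Wu]. The centres of the full smooth and locally analytic categories are computed in [AS] and [LSW]. They are small already for $\GL_2(\Q_p)$, so they do not decide the present question.

The proof is short, and its ingredients are familiar. We resolve by the Bruhat-Tits building, in the manner of [ScSt]. A corresponding bound on the amplitude of the categorical Langlands functor is anticipated in [EGH]. We then use the principle that a short complex cannot have small support, as in [BI] and [CG]. Our Ext groups are not known to have any finiteness property, so we need a form of this principle for arbitrary modules (Lemma 4). Comparing the dimension of the building with that of the deformation space produces the number $e$.

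\section{Families of admissible representations}

We fix conventions which treat the $p$-adic and mod $p$ cases together, and then record what we need from patching.

\subsection{Ext groups}

Let $\varpi$ be a uniformizer of $L$ and $\F$ the residue field. Throughout, $C$ is either $\cO$ or $\F$, and $\kappa$ is its fraction field. For an open subgroup $H\subset G$, let $\Sm(H)$ be the category of smooth $H$-representations on $C$-modules in which every element is killed by a power of $\varpi$. It has enough injectives. Restriction to an open subgroup preserves injectives, because compact induction is exact. For $\tau\in\Sm(H)$ and a bounded below complex $\sigma$ we write
$$
\Ext^j_H(\tau,\sigma):=\Ext^j_{\Sm(H)}(\tau,\sigma)\otimes_C\kappa.
$$
So $p$ is always inverted when $C=\cO$.

A unitary Banach representation $\Theta$ with unit ball $\Theta^\circ$ gives the object $\Theta/\Theta^\circ$ of $\Sm(H)$, and its Ext groups are by definition those of $\Theta/\Theta^\circ$. Commensurable lattices give the same groups, and $\Ext^0$ is the space of continuous equivariant maps. A short exact sequence of unitary Banach representations gives a long exact sequence. Indeed, a lattice in the middle term induces lattices in the other two, by the open mapping theorem.

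\subsection{Fibres and their thickenings}

Let $R$ be a complete noetherian local $C$-algebra with residue field $\F$. By Lazard's theorem $R[[G_0]]$ is noetherian, being a quotient of $C[[\Z_p^N\times G_0]]$ for some $N$.

\begin{df}
A family over $R$ is a finitely generated $R[[G_0]]$-module $M$, together with an extension of the $G_0$-action to an action of $G$ by continuous $R$-linear maps.
\end{df}

\noindent Its Pontryagin dual $V=M^\vee$ lies in $\Sm(G)$ and has a commuting action of $R$. A {\it point} is a $C$-algebra map $x:R\to C$, with kernel $\p$. Put
$$
V_m=V[\p^m]=(M/\p^mM)^\vee.
$$
If $C=\F$ we set $\Pi_x^{(m)}=V_m$. If $C=\cO$ we set $\Pi_x^{(m)}=\Hom^{\rm cts}_{\cO}(M/\p^mM,L)$, an admissible unitary Banach representation [ScTe]. Its quotient by the unit ball embeds in $V_m$, and the cokernel is dual to the $\cO$-torsion of $M/\p^mM$. That torsion has bounded exponent, by noetherianity. In both cases, therefore,
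$$
\Ext^j_G(\tau,\Pi_x^{(m)})=\Ext^j_G(\tau,V_m).
$$
This is a module over $(R/\p^m)\otimes_C\kappa=R_\p/\p^mR_\p$. We write $\Pi_x=\Pi_x^{(1)}$ and
$$
E^j(\tau)=\varinjlim_m\ \Ext^j_G(\tau,V_m).
$$

\subsection{The patched family}

Assume $p\nmid 2n$. Fix $\bar\rho:\Gamma_K\to\GL_n(\F)$, with universal lifting ring $R^\square$ and universal lift $\rho^{\rm univ}$. For $L$ large enough, Section 2 of [CEG1] constructs the following data; see \S2.8 and Proposition 2.10 there. The potentially diagonalizable lift which it requires exists by [EG].

\begin{itemize}
\item[(P1)] A ring $R=R^\square\hat\otimes_{\cO}A$, where $A$ is a complete noetherian local $\cO$-flat algebra with residue field $\F$, and a local map $S=\cO[[y_1,\ldots,y_s]]\to R$.
\item[(P2)] A nonzero family $M$ over $R$, finitely generated and projective over $S[[G_0]]$.
\item[(P3)] $\dim A=1+s-n^2-dn(n-1)/2$.
\end{itemize}

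\noindent To check (P3), let $F^+$ be the totally real field, $T$ the set of framed places, and $q$ the number of Taylor-Wiles primes. Then $s=n^2\#T+q$. The ring $A$ has $q-[F^+:\Q]n(n-1)/2$ patching variables over the completed tensor product of the lifting rings at the other places of $T$. That product has relative dimension $n^2(\#T-1)+([F^+:\Q]-d)n(n-1)/2$.

The quotient $M/(y)M$ is dual to a space of $p$-adic automorphic forms on a definite unitary group, with fixed types at the other places above $p$. The Hecke eigenspaces of that space are therefore among the $\Pi_x$.

We use only (P1)--(P3). They persist when $L$ is enlarged, so any closed point of $\mathrm{Spec}\,R[1/p]$ may be assumed $\cO$-valued. To treat the closed point of $\mathrm{Spec}\,R$, we take $C=\F$ and reduce all the data modulo $\varpi$, keeping the same names.

\subsection{The locus of constant trace}

Let $x$ be a point of the patched ring, and let $I$ be the ideal generated by the $T_\gamma$.

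\begin{lem}
If $\rho_x$ is absolutely irreducible over $\kappa$, then
$$
\dim R_\p/I\leq s-1-dn(n-1)/2.
$$
\end{lem}

\noindent {\it Proof}. Let $\p_1\subset R^\square$ and $\p_2\subset A$ be the preimages of $\p$. They generate $\p$. Joining systems of parameters gives
$$
\dim R_\p/I\leq\dim R^\square_{\p_1}/I+\dim A_{\p_2}.
$$
The last term is at most $s-n^2-dn(n-1)/2$ by (P3). For $C=\cO$ this is because $\p_2$ is not maximal, and for $C=\F$ it is because the original ring $A$ is $\cO$-flat. It remains to show that the tangent space of $R^\square_{\p_1}/I$ has dimension at most $n^2-1$.

A tangent vector gives an algebra map $\rho_x+\epsilon D:\kappa[\Gamma_K]\to M_n(\kappa[\epsilon])$ with $\tr\circ D=0$. It is determined by $D$, since $\p_1$ is generated by the matrix entries of the $\rho^{\rm univ}(\gamma)-\rho_x(\gamma)$. Suppose $\rho_x(a)=0$. Then
$$
\tr(D(a)\rho_x(b))=\tr D(ab)=0\quad\text{for all $b$.}
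$$
By Burnside's theorem $\rho_x$ is onto $M_n(\kappa)$, so $D(a)=0$. Hence $D$ comes from a derivation of $M_n(\kappa)$. These are inner, and form a space of dimension $n^2-1$. $\square$

\section{Cohomological dimension}

We bound Ext groups over $G$ in terms of those over compact subgroups, and apply this to Koszul complexes of families.

\subsection{The building}

\begin{lem}
Let $\tau\in\Sm(G)$, and let $\sigma$ be a bounded below complex in $\Sm(G)$. Suppose $\Ext^i_H(\tau,\sigma)=0$ for all $i>h$ and all open $H\subset G_0$. Then $\Ext^i_G(\tau,\sigma)=0$ for all $i>h+n$.
\end{lem}

\noindent {\it Proof}. Let $\Delta$ be the building of $\mathrm{PGL}_n(K)$. Give $\R$ the cell structure with vertex set $\Z$, and let $g\in G$ translate it by the valuation of $\det g$. Then $G$ acts cellularly on the contractible $n$-dimensional complex $\Delta\times\R$, with finitely many orbits of cells.

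If $g$ stabilizes a cell, then $\det g$ is a unit. So $g$ preserves the types of vertices, fixes the cell pointwise, and stabilizes a lattice in $K^n$. Every cell stabilizer is therefore conjugate to an open subgroup of $G_0$.

The augmented cellular chain complex is a bounded exact complex of free $C$-modules, so it stays exact when tensored with $\tau$. This gives a resolution
$$
0\to\tau_n\to\cdots\to\tau_0\to\tau\to 0,
$$
where each $\tau_a$ is a finite sum of representations $\cInd_H^G(\tau|_H)$ with $H\subset G_0$ open. By Frobenius reciprocity, $\Ext^i_G(\tau_a,\sigma)=0$ for $i>h$. Conclude with the spectral sequence $\Ext^i_G(\tau_a,\sigma)\Rightarrow\Ext^{a+i}_G(\tau,\sigma)$. $\square$

\subsection{The width of a family}

For a finite sequence $f$ of ring elements, $\Kos^\bullet(f;-)$ and $\Kos_\bullet(f;-)$ denote the cohomological and homological Koszul complexes. Thus $\Kos^\bullet(f;V)=\Kos_\bullet(f;M)^\vee$, and its $H^0$ is $V[f]$.

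\begin{df}
A family $M$ over $P=C[[t_1,\ldots,t_N]]$ has width at most $h$ if
$$
\Ext^i_H(\tau,\Kos^\bullet(t;V))=0
$$
for all $i>h$, all open $H\subset G_0$, and all $\tau\in\Sm(H)$.
\end{df}

\noindent Let $x$ be a point of the patched ring. Replacing $y_i$ by $y_i-x(y_i)$, we may assume $x(y_i)=0$. Choose generators $z_1,\ldots,z_a$ of $\p$. They define a surjection
$$
P=C[[y_1,\ldots,y_s,z_1,\ldots,z_a]]\twoheadrightarrow R,
$$
under which the ideal $(y,z)$ is the preimage of $\p$.

\begin{lem}
\begin{itemize}
\item[(1)] The patched family, viewed over this ring $P$, has width at most $a$.
\item[(2)] A family as in Theorem C has width at most $dn^2-\delta$.
\end{itemize}
\end{lem}

\noindent {\it Proof}. (1) By (P2), the sequence $y$ is regular on $M$, and $M/(y)M$ is finitely generated and projective over $C[[G_0]]$. So $\Kos^\bullet(y,z;V)$ is quasi-isomorphic to $\Kos^\bullet(z;V[y])$. This is a complex of injective objects of $\Sm(H)$ in degrees $0,\ldots,a$.

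(2) The higher homology of $\Kos_\bullet(t;M)$ is $\cO$-torsion and noetherian, hence killed by a power of $\varpi$. Therefore
\begin{equation}\label{fibre}
\Ext^i_H(\tau,\Kos^\bullet(t;V))=\Ext^i_H(\tau,\Pi)
\end{equation}
for every open $H\subset G$. The noetherian ring $\Lambda$ has finite global dimension, so the dual of $\Pi$ has projective dimension $h=dn^2-\delta$. By the duality of [ScTe], there is an exact sequence
$$
0\to\Pi\to W^0\to\cdots\to W^h\to 0
$$
of admissible Banach $G_0$-representations, with each $W^i$ a direct summand of a finite sum of copies of $\mathcal{C}(G_0,L)$. The $W^i$ are acyclic for $\Ext_H(\tau,-)$, since $\mathcal{C}(G_0,L/\cO)$ is injective. $\square$

\section{Annihilators}

We now turn the bound on cohomological dimension into a bound on heights.

\subsection{A height estimate without finiteness}

\begin{lem}
Let $Q$ be a regular local ring with residue field $\kappa$. Let $Y$ be a complex of arbitrary $Q$-modules, with cohomology in finitely many degrees, all $\geq 0$. Suppose
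$$
\Hom_Q(\kappa,H^0(Y))\neq 0,\qquad \Ext^i_Q(\kappa,Y)=0\ \text{ for $i>b$.}
$$
Then the annihilator $J$ of $\bigoplus_jH^j(Y)$ has height at most $b$.
\end{lem}

\noindent {\it Proof}. The ideal $J$ is proper; let $c$ be its height. Consider a distinguished triangle $Y'\to Y\to Y''$ in $D(Q)$. If $f'\in Q$ acts as zero on $Y'$ and $f''$ acts as zero on $Y''$, then $f'f''$ acts as zero on $Y$. Applying this to the truncation triangles, some power $J^k$ acts as zero on $Y$ in $D(Q)$.

Since $Q$ is Cohen-Macaulay, $J^k$ contains a regular sequence $f=(f_1,\ldots,f_c)$. Complete it to a system of parameters $(f,g)$, which is again a regular sequence. As $f_1$ acts as zero, $\Kos^\bullet(f_1;Y)\simeq Y\oplus Y[-1]$ in $D(Q)$. Iterating, $Y[-c]$ is a direct summand of $\Kos^\bullet(f;Y)$. Hence
$$
\Ext^c_Q(Q/(f,g),Y)=H^c\,\Kos^\bullet(g;\Kos^\bullet(f;Y))
$$
has the direct summand $H^0\,\Kos^\bullet(g;Y)=H^0(Y)[g]$, which is nonzero by hypothesis. On the other hand $Q/(f,g)$ has finite length, so $\Ext^i_Q(Q/(f,g),Y)=0$ for $i>b$, by induction on the length. Thus $c\leq b$. $\square$

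\subsection{The main estimate}

\begin{thm}
Let $M$ be a family over $P=C[[t_1,\ldots,t_N]]$ of width at most $h$. Put $\p=(t)$ and $Q=P_\p$. Let $\tau\in\Sm(G)$ satisfy $\Ext^0_G(\tau,V[\p])\neq 0$. Then $E^j(\tau)=0$ for $j>h+n$, and the annihilator in $Q$ of $\bigoplus_jE^j(\tau)$ has height at most $h+n$.
\end{thm}

\noindent {\it Proof}. We realize the $E^j(\tau)$ as the cohomology of a single complex, and apply Lemma 4 to it.

Consider the Grothendieck category of objects of $\Sm(G)$ equipped with a commuting action of the abstract $C$-algebra $P$. Its forgetful functor to $\Sm(G)$ has the exact left adjoint $P\otimes_C-$, and so preserves injectives. Choose an injective resolution $V\to\mathcal{I}^\bullet$ in this category, and put
$$
X=\Hom_G(\tau,\mathcal{I}^\bullet)\otimes_PQ.
$$
Write $t^m=(t_1^m,\ldots,t_N^m)$. Then $\Kos^\bullet(t^m;\mathcal{I}^\bullet)$ is an injective resolution of $\Kos^\bullet(t^m;V)$. Koszul cohomology is killed by $(t^m)$, and on modules killed by a power of $\p$ the functors $-\otimes_PQ$ and $-\otimes_C\kappa$ agree. Therefore
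\begin{equation}\label{kos}
\Ext^j_Q(Q/(t^m),X)=H^j\,\Kos^\bullet(t^m;X)=\Ext^j_G(\tau,\Kos^\bullet(t^m;V)).
\end{equation}
Put $b=h+n$. For $m=1$, Lemma 2 and (\ref{kos}) give
\begin{equation}\label{van}
\Ext^j_Q(\kappa,X)=0\quad\text{for $j>b$.}
\end{equation}
By induction on length, (\ref{kos}) vanishes for all $m$ when $j>b$.

Now let $Y=\varinjlim_m\Kos^\bullet(t^m;X)$. By Lemma 5 in the Appendix, for $i>0$ and any $m$, the map
$$
H^i\,\Kos^\bullet(t^m;V)\to H^i\,\Kos^\bullet(t^{m'};V)
$$
is zero for large $m'$. So in the direct limit of the $Q$-linear spectral sequences
$$
\Ext^j_G(\tau,H^i\,\Kos^\bullet(t^m;V))\Rightarrow\Ext^{i+j}_G(\tau,\Kos^\bullet(t^m;V))
$$
only the row $i=0$ survives. The ideals $(t^m)$ are cofinal with the powers of $\p$, so
$$
H^j(Y)=\varinjlim_m\ \Ext^j_G(\tau,V[t^m])=E^j(\tau).
$$
In particular $E^j(\tau)=0$ unless $0\leq j\leq b$. Moreover $H^0(Y)$ contains $\Ext^0_G(\tau,V[\p])$, which is nonzero and killed by $\p$.

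Finally, $Y$ is the tensor product of $X$ with the complex
$$
Q\to\bigoplus_iQ[1/t_i]\to\cdots\to Q[1/t_1\cdots t_N].
$$
The functor $\Kos^\bullet(t;-)$ is acyclic on any complex on which some $t_i$ is invertible. Hence $\Ext^j_Q(\kappa,Y)=\Ext^j_Q(\kappa,X)$, which vanishes for $j>b$ by (\ref{van}). All hypotheses of Lemma 4 hold for $Y$. $\square$

\section{Consequences for the correspondence}

We deduce the results of the introduction. Let $\tau=\Theta$ in the mod $p$ case, and $\tau=\Theta/\Theta^\circ$ in the Banach case. A nonzero map $\Theta\to\Pi_x$ is then a nonzero element of $\Ext^0_G(\tau,V[\p])$.

\subsection{Proofs of the three theorems}

\noindent {\it Proof of Theorem B}. Take $P\twoheadrightarrow R$ as in Section 3.2, so that $Q$ is regular of dimension $s+a$. Let $J'\subset Q$ be the preimage of $J$. By Lemma 3(1) and Theorem 1, $\hgt J'\leq a+n$. Hence
$$
\dim R_\p/J=\dim Q/J'\geq(s+a)-(a+n)=s-n.
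$$
If $\rho_x$ is absolutely irreducible, Lemma 1 says $\dim R_\p/I\leq s-n-e$. $\square$

\medskip

\noindent {\it Proof of Theorem A}. Since $e>0$, Theorem B shows that $I$ is not contained in the radical of $J$. So some $T_\gamma$ has no power in $J$. Only finitely many $E^j(\tau)$ are nonzero, so there is a $j$ such that no power of $T_\gamma$ kills $E^j(\tau)$. Given $k$, choose a class in $E^j(\tau)$ not killed by $T_\gamma^k$. For all large $m$ it comes from a class in $\Ext^j_G(\Theta,\Pi_x^{(m)})$, and $T_\gamma^k$ does not kill that class either. $\square$

\medskip

\noindent {\it Proof of Theorem C}. Put $h=dn^2-\delta$ and $\tau=\Pi/\Pi^\circ$. Part (1) follows from Lemmas 2 and 3(2), together with (\ref{fibre}) for $H=G$. In part (2), the annihilator of $\bigoplus_jE^j(\tau)$ contains a power of $\p$, so it has height $N$. Theorem 1 gives $N\leq h+n$. $\square$

\subsection{Blocks and their centres}

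In this subsection and the next, $G\neq\GL_2(\Q_p)$, and $x$ is a point of the patched ring with $\rho_x$ absolutely irreducible and $\Pi_x\neq 0$. At the closed point, nonvanishing is automatic by Nakayama's lemma.

\begin{cor}
Let $\mathcal{C}\subset\Sm(G)$ be a Serre subcategory containing all the $V_m$. Suppose the maps from Yoneda groups
$$
\Ext^j_{\mathcal{C}}(V_1,V_m)\otimes_C\kappa\to\Ext^j_G(V_1,V_m)
$$
are all surjective, as happens when $\mathcal{C}$ is closed under injective envelopes. Then there is a $\gamma\in\Gamma_K$ such that no element of the centre of $\mathcal{C}$ acts on every $V_m$ as $\tr\rho^{\rm univ}(\gamma)$.
\end{cor}

\noindent {\it Proof}. Take $\gamma$ from Theorem A, with $\Theta=\Pi_x$. An element of the centre acts on a Yoneda group in the same way through either variable. If one induced $\tr\rho^{\rm univ}(\gamma)$ on every $V_m$, then $T_\gamma$ would act on $\Ext^j_G(V_1,V_m)$ through $V_1$, hence as zero. This contradicts Theorem A. $\square$

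\medskip

\noindent Let $R_{\rho_x}$ be the universal deformation ring of $\rho_x$ over $\kappa$. The Artinian ring $R_\p/\p^m$ is an $R_{\rho_x}$-algebra. A local correspondence which identified Ext groups on the two sides would lead to the formula below.

\begin{cor}
For some $j$ and all large $m$, there is no $R_{\rho_x}$-linear isomorphism
$$
\Ext^j_G(\Pi_x,\Pi_x^{(m)})\simeq\Ext^j_{R_{\rho_x}}(R_\p/\p^m,\kappa),
$$
even if the right-hand side is replaced by an arbitrary direct sum of copies of itself.
\end{cor}

\noindent {\it Proof}. Every $T_\gamma$ kills the right-hand side. Apply Theorem A. $\square$

\subsection{A variant in low degrees}

If the thickenings are replaced by the whole family $V$, the degree can be bounded.

\begin{prop}
Suppose $\Ext^0_G(\tau,V[\p])\neq 0$. Then there is a $j\leq n$ such that no power of $I$ kills $\Ext^j_G(\tau,V)_\p$.
\end{prop}

\noindent {\it Proof}. These groups are the cohomology of the complex $X$ in the proof of Theorem 1. By (P2), $M$ is a direct summand of a product of copies of $C[[G_0]]$, so $V$ is injective in $\Sm(H)$ for every open $H\subset G_0$. By Lemma 2, $H^j(X)=0$ for $j>n$. Also $H^0(X)$ contains $\Ext^0_G(\tau,V[\p])$. In view of (\ref{van}), Lemma 4 applies to $X$ with $b=a+n$. So the annihilator of $\bigoplus_jH^j(X)$ cuts out a closed set of dimension at least $s-n$. By Lemma 1 it contains no power of $I$. $\square$

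\medskip

\noindent {\it Remark}. In particular, the following two statements cannot both hold: that $V$ is injective in $\Sm(G)$, and that every $G$-map $V[\p]\to V$ lands in the part of $V$ where the local pseudo-character equals $\tr\rho_x$.

\appendix
\section{Appendix: Koszul homology}

The next lemma is standard for commutative noetherian rings. We include the argument because $M$ is not finitely generated over $P$.

\begin{lem}
Let $M$ be a noetherian module over a ring in which $t_1,\ldots,t_N$ are central. For $i>0$, the inverse system $H_i(t^m;M)=H_i\,\Kos_\bullet(t^m;M)$ is pro-zero. That is, for each $m$ the transition map from level $m'$ to level $m$ vanishes for large $m'$.
\end{lem}

\noindent {\it Proof}. For $N=1$, the transition map is $t^{m'-m}:M[t^{m'}]\to M[t^m]$. It vanishes for large $m'$, since the submodules $M[t^k]$ stabilize.

In general write $t=(u,t_N)$. There are exact sequences, compatible in $m$,
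$$
0\to H_0(t_N^m;H_i(u^m;M))\to H_i(t^m;M)\to H_1(t_N^m;H_{i-1}(u^m;M))\to 0.
$$
By induction, the left-hand system is pro-zero for $i\geq 1$, and the right-hand system is pro-zero for $i\geq 2$. For $i=1$, the transition map on the right factors through
$$
H_1(t_N^{m'};M/(u^m)M)\to H_1(t_N^m;M/(u^m)M),
$$
which vanishes for large $m'$ by the case $N=1$. An extension of pro-zero systems is pro-zero. $\square$

\end{document}
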